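\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\so}{\mathrm{so}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}

\begin{document}

\noindent
{\Large A Short Proof of the Irreducibility Theorem}
\medskip

\noindent
{\Large for the $q$-Deformed Lorentz Algebras}

\vspace{6mm}
\noindent
(Claude. Autonomous unpublished manuscript)

\vspace{6mm}
\noindent {\bf Abstract}. The theorem of Gavrilik and Klimyk on the
irreducibility of the representations $T(c,\m)$ of $U_q(\so_{n-1,1})$
is proved directly from the matrix elements, for every $q$ which is not
a root of unity. The defining relations are verified by a single
calculation, common to even and odd $n$, which ends with Lagrange's
interpolation formula. The conditions for irreducibility are shown to be
necessary as well as sufficient.

\vspace{2mm}
\noindent
{\bf AMS subject classifications (2020)}. 17B37, 17B10, 81R50.

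\vspace{8mm}

\noindent {\bf 1.} A.~M.~Gavrilik and A.~U.~Klimyk [1] deformed the
enveloping algebra of $\so(n,\mathbb C)$ in a way that preserves the
chain of orthogonal subalgebras. They gave $q$-analogues of the
Gel'fand--Tsetlin formulas [2], continued them to representations
$T(c,\m)$ of $U_q(\so_{n-1,1})$, and stated a theorem on the
irreducibility of these representations. A complete proof has three
parts. The operators must satisfy the defining relations, the
constituents under the compact subalgebra must be irreducible and
pairwise nonequivalent, and the last generator must link these
constituents. In [1] the first part is an omitted calculation, and for
the theorem the reader is sent to the classical case [3, 4]. Gavrilik
and N.~Z.~Iorgov [5] supplied the calculation for finite-dimensional
representations. They treat four cubic relations, each divided into
several types of terms, and rely on a summation identity with a long
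proof of its own. The finite-dimensional irreducible representations
were classified in [6] and, by another method, in [7].

This note proves all three parts and uses none of these results. The
main simplification is to regard the diagonal term of the formulas as
the move of a fictitious entry $-\hf$. All moves then obey the same two
exchange rules, and all the cubic relations follow from one formula,
(11) below. One induction on the rows of a pattern gives the other two
parts, without Casimir elements or a classification.

Several ingredients are known. The linking argument is the classical
one [3, 4]. The grouping of terms by their final pattern is as in [5],
where the value $-\hf$ also occurs, as a substitution reducing one sum
to another. Exchange rules and partial fractions are standard tools for
the difference operators of Gerasimov, Kharchev, Lebedev and Oblezin
[8]. Versions of those operators for coideal algebras were constructed
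by Lu, Wang and Weekes [9] and, by means of a comodule structure, by
Appel, Li, Prze\'zdziecki and Vlaar [10]. Disch [11] deduced the
relations for generic patterns from the finite-dimensional case. We go
in the opposite direction.
\bigskip

\noindent {\bf 2.} Let $q=e^h$ not be a root of unity. Put $q^u=e^{hu}$
and
\[
[u]=\frac{q^{u/2}-q^{-u/2}}{q^{1/2}-q^{-1/2}},\qquad
\{u\}=q^{u/2}+q^{-u/2},\qquad \Lambda=\frac{2\pi{\rm i}}{h}\,\Z .
\]
The zeros of $[u]$ form the group $\Lambda$, whose only rational point
is $0$. Consequently $\{u\}$ has no rational zeros. We shall use the
identities
\[
[u+v][u-v]=[u]^2-[v]^2,\qquad [u-1]+[u+1]=[2][u],\qquad
[2u]=[u]\{u\}.
\]

Write $I_k$ for the generator $I_{k+1,k}$ of [1], $1\le k\le n-1$. The
algebra $U_q(\so(n,\mathbb C))$ is defined by the relations
\begin{align}
&I_kI_{k'}=I_{k'}I_k, && |k-k'|>1,\\
&I_k^2I_{k'}-[2]I_kI_{k'}I_k+I_{k'}I_k^2=-I_{k'}, && |k-k'|=1.
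\end{align}
The algebra $U_q(\so_{n-1,1})$ is the same algebra with a
$*$-structure, which plays no part in the question of irreducibility.
\bigskip

\noindent {\bf 3.} Fix $\delta\in\{0,\hf\}$, and let the labels $m_{jk}$
of the Gel'fand--Tsetlin patterns lie in $\delta+\Z$. We describe row
$k$ by its {\it entries}
\[
x_{jk}=m_{jk}+k/2-j,\qquad 1\le j\le\lfloor k/2\rfloor .
\]
Rows $0$ and $1$ are empty. Entries of adjacent rows differ by numbers
in $\hf+\Z$, and the betweenness conditions read
\begin{equation}
x_{1,k+1}>x_{1k}>x_{2,k+1}>x_{2k}>\cdots ,
\end{equation}
where the last term is taken in absolute value. Row $k$ is {\it
dominant} if $x_1>\dots>x_{p-1}>|x_p|$ for $k=2p$, or if
$x_1>\dots>x_p>0$ for $k=2p+1$. The rows of index $k$ compatible with a
given row of index $k+1$, or with a given row of index $k-1$, form a
{\it box}: each entry varies independently in an interval. All rows in
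such a box are dominant.

Let $V_\lambda$ be the space of finite linear combinations of patterns
with top row $\lambda$ of index $n$. We admit two kinds of top row. A
dominant $\lambda$ gives a finite-dimensional space. To obtain the space
of $T(c,\m)$, where $\m=(m_{2n},m_{3n},\dots)$ and $c\in\mathbb C$, we
replace the first entry of a dominant row by
\[
\xi=c-\hf\quad(n\ \mbox{odd}),\qquad \xi=c\quad(n\ \mbox{even}),
\]
and drop the inequality containing this entry. (For $n=3$ the list $\m$
is empty and $\delta$ has to be specified.) As usual for Harish-Chandra
modules, irreducibility refers to the space $V_\lambda$.

Fix a continuous square root $s(u)$ of $[u]$ on
$\mathbb R\cup(\xi+\mathbb R)$ and a continuous square root of $\{u\}$
on $\mathbb R$. They exist because the zeros are isolated. To two
entries of the same row or of adjacent rows, with $x$ preceding $y$ in
that row or in the chain (3), attach the two {\it forms} $x+y$ and
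$x-y$. Conditions (3) say precisely that the forms joining adjacent
rows, other than those containing $\xi$, are positive.

Suppose that the pattern $\alpha'$ arises from $\alpha$ by changing an
entry $x$ of row $k$ to $x'=x\pm1$. Then
\begin{equation}
\langle\alpha'|I_k|\alpha\rangle=\pm\,
\frac{\prod_L s\bigl(\hf(L+L')\bigr)}{d\,\prod_R s(R)s(R')},\qquad
d=\begin{cases}
\sqrt{\{x\}}\sqrt{\{x'\}}, & k\ \mbox{even},\\
s(2x)s(2x')\bigl[\hf(x+x')\bigr], & k\ \mbox{odd}.
\end{cases}
\end{equation}
Here $L$ runs over the forms joining $x$ to the entries of rows
$k\pm1$, $R$ runs over those joining $x$ to the other entries of row
$k$, and a prime denotes the value at $\alpha'$. For odd $k$ there is
also the diagonal element
\begin{equation}
\langle\alpha|I_k|\alpha\rangle={\rm i}\,
\frac{\prod_y[y]}{\prod_x[x-\hf][x+\hf]},
\end{equation}
where $y$ runs over rows $k\pm1$ and $x$ over row $k$. If row $k$
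contains $\hf$, then both adjacent rows contain $0$, and (5) is read as
zero. All other matrix elements vanish.

These are formulas (5)--(8) of [1], in which $l_{j,2p}=x_{j,2p}$ and
$l_{j,2p+1}=x_{j,2p+1}+\hf$, with the branches of the roots made
definite. As in [12], the factors containing $c$ carry no absolute value
signs.
\bigskip

\noindent {\bf 4.} We first show that these formulas define a
representation.
\bigskip

\noindent PROPOSITION. {\it For both kinds of top row, the operators
{\rm(4), (5)} satisfy relations {\rm(1)} and {\rm(2)}.}
\bigskip

\noindent {\it Proof.} The operator $I_k$ changes only row $k$ and
depends only on rows $k-1$, $k$, $k+1$. This gives (1).

For (2), fix $k$ and $k'=k\pm1$. Let $x_1,\dots,x_p$ be the entries of
row $k$, and put
\[
x_{-j}=-x_j,\qquad x_0=-\hf .
\]
Row $k$ has exactly $k$ {\it moves}: $a=\pm1,\dots,\pm p$ and, if $k$ is
odd, $a=0$. A move $a\ne0$ increases $x_a$ by $1$ and has the weight
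(4). The move $0$ changes nothing and has the weight (5). After any move
$a$, including $0$, the value of $x_{-a}$ is $-x_a-1$. In row $k'$ we
write $b$ and $y_b$ in place of $a$ and $x_a$. Since the two rows have
opposite parity, $a$ and $b$ are never both zero.

Let $W(a,b,\dots)$ be the product of the weights of the listed moves,
performed from left to right. Each term of (2) contains exactly one move
$b$. The factors of its weight which involve no entry of row $k$ are
therefore common to all terms, and we omit them. In Steps 1 and 2 we
disregard (3) and allow arbitrary real entries in rows $k$ and $k'$.
\medskip

{\it Step 1: two moves.} Take the entries generic, and put
$w_a=[x_a+\hf]^2$. Let $F(w)=\prod_y(w-[y]^2)$, where $y$ runs over the
entries of rows $k\pm1$ and, if $k$ is even, also takes the value $\hf$.
Thus $F$ is monic of degree $k$ and vanishes at $[y_b]^2$ for every $b$.
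We claim that
\begin{align}
&W(a,b):W(b,a)=[t+\hf]:[t-\hf], && t=x_a-y_b,\\
&W(a,a'):W(a',a)=[u-1]:[u+1], && u=x_a-x_{a'},\ \ a'\ne\pm a,\\
&[2x_a+2]\,W(a,-a)=\frac{F(w_a)}{\prod_{a'\ne a}(w_a-w_{a'})}.
\end{align}

For nonzero moves in (6), only the form $\pm(x_a-y_b)$ contributes
differently in the two orders. It gives $s(\pm(t+\hf))^2$ in the first
and $s(\pm(t-\hf))^2$ in the second. For $b=0$ the ratio is
$[x_a+1]:[x_a]$ by (5), and for $a=0$ it is $[y_b]:[y_b+1]$. Both agree
with (6).

For nonzero moves in (7), only the form $\pm(x_a-x_{a'})$ contributes
differently. It gives the denominators $[u][u+1]$ and $[u][u-1]$. For
$a'=0$ the ratio is $[x_a-\hf]:[x_a+\frac32]$ by (5), in agreement with
(7). The case $a=0$ is symmetric.

In (8), let $a=\pm j\ne0$. An entry $y$ of an adjacent row contributes
$[y]^2-w_a$ to the numerator of $W(a,-a)$ if it precedes $x_j$, and
$w_a-[y]^2$ otherwise. Exactly $2j-1$ entries precede $x_j$, so the
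resulting sign cancels the product of the two signs $\pm$ in (4). Each
other entry $x_r$ of row $k$ contributes to the denominator
\[
[x_a-x_r][x_a+x_r][x_a+1-x_r][x_a+1+x_r]=(w_a-w_r)(w_a-w_{-r}).
\]
Finally $w_a-w_{-a}=[2x_a]$ and $w_0=0$, so that
\[
\frac{[2x_a+2]}{d^2}=\frac{w_a-[\hf]^2}{w_a-w_{-a}}\ \ (k\ \mbox{even}),
\qquad
\frac{[2x_a+2]}{d^2}=\frac{1}{(w_a-w_{-a})(w_a-w_0)}\ \ (k\ \mbox{odd}).
\]
This proves (8) for $a\ne0$. For $a=0$ both sides of (8) are the square
of (5).
\medskip

{\it Step 2: three moves.} Put
\[
S(a,a')=W(b,a,a')-[2]\,W(a,b,a')+W(a,a',b).
\]
Relation (2) corresponds to the identities
\begin{gather}
S(a,a)=0\quad(a\ne0),\qquad S(a,a')+S(a',a)=0\quad(a'\ne\pm a),\\
\sum\nolimits_a S(a,-a)=-W(b).
\end{gather}
Let $t=x_a-y_b$, and let $t'$ be the value of $x_{a'}-y_b$ after the
move $a$. By (6), the three weights in $S(a,a')$ are proportional to
\[
[t-\hf][t'-\hf],\qquad [t+\hf][t'-\hf],\qquad [t+\hf][t'+\hf].
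\]
Their combination with the coefficients $1,-[2],1$ is
\[
[t+\hf][t'+\hf]-[t+\tfrac32][t'-\hf]=[t-t'+1].
\]
Hence
\begin{equation}
S(a,a')=W(a,a',b)\,\frac{[t-t'+1]}{[t+\hf][t'+\hf]}.
\end{equation}

If $a'=a\ne0$, then $t'=t+1$ and (11) vanishes. If $a'\ne\pm a$, then
$t-t'=u$, and (7) shows that (11) changes sign when $a$ and $a'$ are
interchanged. This proves (9). If $a'=-a$, then $t-t'+1=2x_a+2$ and
$[t+\hf][t'+\hf]=[y_b]^2-w_a$. By (8),
\[
\sum_a S(a,-a)=-W(b)\sum_a\frac{M(w_a)}{\prod_{a'\ne a}(w_a-w_{a'})},
\qquad M(w)=\frac{F(w)}{w-[y_b]^2}.
\]
The polynomial $M$ is monic of degree $k-1$. By Lagrange's formula for
the $k$ nodes $w_a$, the last sum is the leading coefficient of $M$.
This proves (10). By continuity, (9) and (10) hold wherever the
denominators of the weights are nonzero.
\medskip

{\it Step 3: return to patterns.} Consider the matrix element of (2)
between patterns $\alpha$ and $\gamma$. Both sides vanish unless
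$\gamma$ is reached from $\alpha$ by a move $b$ and two moves $a,a'$.
The paths of this kind from $\alpha$ to $\gamma$ are exactly those
occurring in one of the identities (9), (10). Apply that identity with
each $x_j$ replaced by $x_j+\varepsilon_j$, where
$\varepsilon_j=\varepsilon^{p+1-j}$ and $\varepsilon>0$ is small. It
suffices to show that, as $\varepsilon\to0$, the weight of a path tends
to the corresponding product of matrix elements if the path consists of
patterns, and to zero otherwise.

Let $X$, $X'$, $X''$ be the successive unperturbed values of row $k$.
The neighbour of row $k$ other than row $k'$ stays fixed, and $X$, $X''$
lie in its box.

Suppose that $X'$ is dominant. A move $0$ in row $k$ can take place only
at $X$ or $X''$. If it does so at a row containing $\hf$, then the fixed
neighbour contains $0$, and the weight is identically zero, as our
convention requires. Otherwise no denominator tends to zero, and we may
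put $\varepsilon=0$. If the path leaves the set of patterns, some form
joining row $k$ to an adjacent row drops from $\hf$ to $-\hf$ and gives
the factor $s(0)=0$.

Suppose that $X'$ is not dominant. Then $a'=-a\ne0$, since otherwise
$X'$ would lie in the box together with $X$ and $X''$. Let the move $a$
change $x_j$ to $x_j'$, and put $z=\hf(x_j+x_j')$. There are two
possibilities:
\begin{itemize}
\item[(i)] $|x_j'|=|x_r|$ for $r=j-1$ or $r=j+1$;
\item[(ii)] $k$ is odd, $j=p$, and $x_p'$ is $0$ or $-\hf$.
\end{itemize}
In both cases (3) forces each adjacent row, in $\alpha$ and in $\gamma$,
to contain an entry of absolute value $|z|$. Each of the moves $a$, $-a$
therefore has a factor $s(\pm\varepsilon_j)$ from each adjacent row, and
two such factors if $z=0$. The numerator of the path is thus
$O(\varepsilon_j^2)$, and $O(\varepsilon_j^4)$ if $z=0$.

In case (ii) the denominator is of order $\varepsilon_j$ if $x_p'=0$,
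and of order $\varepsilon_j^2$ if $z=0$. In case (i) it is of order
$|\varepsilon_j\pm\varepsilon_r|$, hence at least of order
$\varepsilon_j$, unless $x_j'=x_r=0$. In that event $j=p-1$, $r=p$, and
the denominator is of order $\varepsilon_p^2$, while
$\varepsilon_j=\varepsilon_p^2$. So the weight always tends to zero.
\hfill$\Box$
\bigskip

\noindent {\bf 5.} We turn to irreducibility. This section does not use
the Proposition.

Let $\lambda$ be a top row of either kind, of index $n\ge3$, and let
$\Pi(\lambda)$ be the box of rows which may stand below it. The
operators $I_1,\dots,I_{n-2}$ preserve the summands of
\[
V_\lambda=\bigoplus\nolimits_{\mu\in\Pi(\lambda)}V_\mu .
\]
Call $\mu,\mu'\in\Pi(\lambda)$ {\it neighbours} if they differ in just
one entry, by $1$. The mean $z$ of the two values of that entry is their
{\it midpoint}. Any two rows of a box are joined by a chain of
neighbours, and $I_{n-1}$ connects $V_\mu$ only with itself and with the
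spaces of its neighbours.

The row of index $n-2$ with entries $\min(\mu_i,\mu_i')-\hf$ may stand
below both of two neighbours $\mu,\mu'$. Repeated subtraction of $\hf$
supplies the remaining rows. So there are two patterns which differ only
in having $\mu$ or $\mu'$ as row $n-1$. For such a pair, every factor of
(4) not containing $\xi$ is nonzero, because $[u]\ne0$ for positive
rational $u$. Hence:
\begin{itemize}
\item[$(*)$] the block of $I_{n-1}$ from $V_\mu$ to a neighbouring
$V_{\mu'}$ vanishes if and only if $\lambda$ contains $\xi$ and
$[\xi+z][\xi-z]=0$.
\end{itemize}
\medskip

\noindent LEMMA. {\it For each $n\ge2$, the spaces $V_\lambda$ with
dominant $\lambda$ are irreducible and pairwise nonequivalent under
$I_1,\dots,I_{n-1}$.}
\bigskip

\noindent {\it Proof.} For $n=2$ the space is a line on which
$I_1={\rm i}[\lambda_1]$. These scalars are distinct, since
$[u]-[v]=[\hf(u-v)]\{\hf(u+v)\}$.

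Let $n\ge3$. By induction the $V_\mu$ are irreducible and pairwise
nonequivalent, so an invariant subspace of $V_\lambda$ is a sum of some
of them. By $(*)$, if it contains one of them, it contains its
neighbours and hence all of them.

If $V_\lambda$ and $V_{\lambda'}$ are equivalent, then
$\Pi(\lambda)=\Pi(\lambda')$. The ends of the intervals of this box
determine $\lambda$, except for the sign of $\lambda_p$ when $n=2p$.
Suppose that $\lambda'_p=-\lambda_p\ne0$. By Schur's lemma the
equivalence is a scalar on each $V_\mu$, so it preserves the diagonal
elements of $I_{n-1}$. But (5) changes sign with $\lambda_p$, and it is
nonzero on a pattern whose rows $n-1$ and $n-2$ have the entries
$\lambda_i-\hf$ and $\lambda_i-1$, $i<p$. Therefore $\lambda'=\lambda$.
\hfill$\Box$
\bigskip

For $n=2p+1$ or $n=2p+2$, put $l_j=m_{jn}+p-j+1$.
\bigskip

\noindent THEOREM. {\it If $c\notin\delta+\Z+\Lambda$, then $T(c,\m)$ is
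irreducible. Otherwise, let $c_0$ be the unique number in $\delta+\Z$
with $c-c_0\in\Lambda$. The representation $T(c,\m)$ of
$U_q(\so_{2p,1})$ is then irreducible if and only if $c_0$ or $1-c_0$ is
among $l_2,\dots,l_p$. The representation $T(c,\m)$ of
$U_q(\so_{2p+1,1})$ is then irreducible if and only if $|c_0|$ is among
$l_2,\dots,l_p$ or $|c_0|\le|l_{p+1}|$.}
\bigskip

\noindent {\it Proof.} By the Lemma, an invariant subspace is a sum of
some of the $V_\mu$. If no midpoint $z$ satisfies $[\xi+z][\xi-z]=0$,
then $(*)$ gives irreducibility as before. If a midpoint $z$ in the
$j$th entry does satisfy this equation, then the $V_\mu$ with $\mu_j>z$
span a proper nonzero invariant subspace. Thus $T(c,\m)$ is reducible
exactly when $\xi\in Z+\Lambda$, where $Z$ consists of the midpoints and
their negatives.

Put $\Gamma=\delta+n/2+\Z$. By (3), the midpoints in the $j$th entry are
the points of $\Gamma$ in the open interval
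$(|\lambda_{j+1}|,\lambda_j)$, where $\lambda_1$ is read as $+\infty$.
For $n=2p+1$ and $j=p$ the interval is $(-\lambda_p,\lambda_p)$ instead.
So $Z$ is obtained from $\Gamma$ by deleting
$\pm\lambda_2,\dots,\pm\lambda_p$ and, when $n=2p+2$, also all $z$ with
$|z|\le|\lambda_{p+1}|$. At most one point of $\Gamma$ is congruent to
$\xi$ modulo $\Lambda$. It remains to substitute $\xi=c-\hf$,
$\lambda_j=l_j-\hf$ for odd $n$, and $\xi=c$, $\lambda_j=l_j$ for even
$n$. \hfill$\Box$
\bigskip

The sufficiency of these conditions is the theorem of [1], with two
necessary corrections to its wording. First, the conditions on $c$ have
to be read modulo $\Lambda$. For $h>0$ and $c$ in the strip
$0\le{\rm Im}\,c<2\pi/h$ used in [1], this changes nothing, since
$c_0=c$ whenever $c_0$ exists. For other $q$ it matters. If
$q=e^{\rm i}$, $n=4$ and $m_{24}=0$, then $c=7-2\pi$ is a noninteger in
the strip $0\le{\rm Re}\,c<2\pi$, yet $T(c,\m)$ is reducible.

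Second, the last condition is printed in [1] as $|c|<|l_p+1|$. For
$n=6$, $\m=(1,0)$ and $c=1$ this inequality holds, but the
representation is reducible. The intended bound is evidently
$|l_{p+1}|$, and the Theorem shows that equality may be allowed.
\bigskip

\noindent
{\bf References}
\medskip

\noindent
1. Gavrilik, A. M. and Klimyk, A. U., {\it Lett. Math. Phys.} {\bf 21},
215 (1991).

\noindent
2. Gel'fand, I. M. and Tsetlin, M. L., {\it Dokl. Akad. Nauk SSSR}
{\bf 71}, 1017 (1950).

\noindent
3. Hirai, T., {\it Proc. Japan Acad.} {\bf 38}, 258 (1962).

\noindent
4. Klimyk, A. U., {\it Matrix Elements and Clebsch--Gordan Coefficients
of Group Representations}, Naukova Dumka, Kiev, 1979 (in Russian).

\noindent
5. Gavrilik, A. M. and Iorgov, N. Z., Preprint arXiv:q-alg/9709036,
1997.

\noindent
6. Iorgov, N. Z. and Klimyk, A. U., {\it Int. J. Math. Math. Sci.}
{\bf 2005}, 225 (2005).

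\noindent
7. Wenzl, H., Preprint arXiv:1805.06268, 2018.

\noindent
8. Gerasimov, A., Kharchev, S., Lebedev, D., and Oblezin, S.,
{\it Comm. Math. Phys.} {\bf 260}, 511 (2005).

\noindent
9. Lu, K., Wang, W., and Weekes, A., Preprint arXiv:2603.28446, 2026.

\noindent
10. Appel, A., Li, J.-R., Prze\'zdziecki, T., and Vlaar, B., Preprint
arXiv:2611.17138, 2026.

\noindent
11. Disch, J., Preprint arXiv:2202.13488, 2022.

\noindent
12. Iorgov, N. Z. and Klimyk, A. U., Preprint arXiv:math/9905059, 1999.

\end{document}
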